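# Sharp asymptotics for the mixing time of the giant component

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Kozma and Wormald, and independently Fountoulakis and Reed, proved that random walk on the giant component of a random graph with average degree $c>1$ has mixing time $\Theta(\log^2 n)$. We determine the leading constant for every $c>1$. We also find the exact first-order asymptotics of the relaxation time and of the $L^q$ mixing times, and prove that the worst-case total variation distance has a deterministic limit profile.

## 1. Introduction

Fix $c>1$. Let $G$ be $\mathcal G(n,p)$ with $np\to c$, or $\mathcal G(n,m)$ with $2m/n\to c$, and let $\mathcal C$ be its giant component. Let $P$ be the transition matrix of simple random walk $X$ on $\mathcal C$, and $\pi$ its stationary law. We study four quantities.

- The mixing time $\mathcal H$, as defined in [BKW], is the maximum over initial laws of the least expected length of a randomized stopping rule that ends with law $\pi$.
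- The relaxation time $t_{\rm rel}$ is the inverse of the smallest nonzero eigenvalue of $\mathrm{Id}-P$.
- With $d(t)=\max_x\|P^t(x,\cdot)-\pi\|_{\rm TV}$, put $t_{\rm mix}(\varepsilon)=\min\{t:d(t)\le\varepsilon\}$.
- With $d_q(t)=\max_x\|P^t(x,\cdot)/\pi-1\|_{L^q(\pi)}$, put $t_q(\varepsilon)=\min\{t:d_q(t)\le\varepsilon\}$.

**Previous results.** Benjamini, Kozma and Wormald [BKW] and Fountoulakis and Reed [FR] proved that the mixing time is $\Theta(\log^2n)$ with high probability (whp). The order is $(\log n/c)^2$ for large $c$ [FR]. For $c=1+\epsilon$ with $\epsilon\to0$ and $\epsilon^3n\to\infty$, it is $\epsilon^{-3}\log^2(\epsilon^3n)$, by Ding, Lubetzky and Peres [DLP]. Addario-Berry, Reed and Yap [ARY] recently gave order-of-magnitude bounds for general degree sequences.

From a *typical* starting vertex, Berestycki, Lubetzky, Peres and Sly [BLPS] proved cutoff at a constant multiple of $\log n$. For the worst starting vertex, to my knowledge only the order of magnitude was known, and not the existence of a limiting constant.

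**New results.** Let $\mu\in(0,1)$ solve $\mu e^{-\mu}=ce^{-c}$, and put
$$a=\log(1/\mu),\qquad I=c-1-\log c,\qquad \theta(y)=c-\log c-y-e^{-y}.$$
On $[0,a]$ the function $\theta$ decreases from $I$ to $0$. Define
$$A=\int_0^a\theta(y)\,dy=\frac{a^2}2+(1+a)\mu-1,\qquad K=\int_0^a\sqrt{\frac{\theta(y)}{y}}\,dy,\qquad \kappa=\frac2{K^2}.$$

**Theorem 1.** *In both models, the following limits hold in probability.*

**(a)** $\mathcal H/\log^2n\to1/A$.

**(b)** $t_{\rm rel}/\log^2n\to\kappa$.

**(c)** *For every $t>0$, $d(\lfloor t\log^2n\rfloor)\to D(t)$, where $D$ is defined by (1) below. The function $D$ is a continuous, strictly decreasing bijection from $(0,\infty)$ to $(0,1)$, and*
$$e^{-t/\kappa}\le D(t)\le2e^{-t/\kappa}.$$
*In particular, $t_{\rm mix}(\varepsilon)/\log^2n\to D^{-1}(\varepsilon)$ for every $\varepsilon\in(0,1)$.*

**(d)** *For $1<q\le\infty$ and $\varepsilon>0$, $t_q(\varepsilon)/\log^3n\to(1-1/q)\kappa$.*

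Part (a) is the sharp form of the main theorem of [BKW]. The constants in (a), (b) and (d) are explicit; for $c=2$ they are $1/A\approx5.63$ and $\kappa\approx2.43$. The profile $D$ is given by a variational formula, which we do not solve in closed form. The bare paths used in the earlier lower bounds are not extremal. The optimal traps for (a) and (b) are pendant paths carrying bushes whose density increases towards the tip.

**Method and credit.** We split $\mathcal C$ into small trees and a remainder from which the walk mixes in time $o(\log^2n)$. We then find the slowest tree that occurs, using a large deviation estimate. The splitting adapts Virág's islands [V]. Watching the walk on an expanding subset comes from [BKW], and counting connected sets with small boundary from [FR]. The use of a maximal inequality to pass from random times to fixed times follows Basu, Hermon and Peres [BHP].

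**Notation.** Write $\Lambda=\log n$. For a vertex set $S$, $\partial S$ is its edge boundary, $\operatorname{vol}S$ its degree sum, and $\tau_S$ its hitting time. Constants $C$ depend only on $c$. Standard facts on reversible chains are in [AF, LP].

## 2. Continuum traps

A *trap* $\mathcal T$ is a finite tree rooted at a leaf $\rho$, in which each edge $e$ has a length $\ell_e$ and a mass $M_e$, with $0<\ell_e\le M_e$. We view it as a metric tree with length measure $d\ell$, and with a mass measure $dM$ that is uniform on each edge. Its *cost* is
$$J(\mathcal T)=\sum_eM_e\big(I+h(\ell_e/M_e)\big),\qquad h(v)=v+(1-v)\log(1-v).$$
Write $|w|$ for the distance from $w$ to $\rho$, and $x\wedge w$ for the last common ancestor of $x$ and $w$.

Run Brownian motion on the metric tree from $x$ until it hits $\rho$. Let $L_w$ be its local times, normalized so that $\mathbb E_xL_w=|x\wedge w|$. Set $\zeta=2\int L\,dM$ and
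$$D(t)=\sup\{\mathbb P_x(\zeta>t):\ J(\mathcal T)\le1,\ x\in\mathcal T\}.\tag{1}$$
Multiplying all lengths and masses by $s$ gives a trap $s\mathcal T$. This multiplies $J$ by $s$ and, in law, $\zeta$ by $s^2$. Subdividing an edge changes neither.

We use standard facts about Brownian motion on trees; see [AEW]. The variable $\zeta$ is the lifetime of the diffusion with Dirichlet form $\int f'^2d\ell$ on $L^2(2\,dM)$, killed at $\rho$. Let $0<\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues and $\varphi_i$ its orthonormal eigenfunctions. Then $\sum_i\varphi_i(x)^2/\lambda_i=|x|$, and
$$F(t):=\mathbb P_x(\zeta>t)=\sum_ie^{-\lambda_it}\varphi_i(x)\langle\varphi_i,1\rangle .$$
By Cauchy–Schwarz, $F$ extends analytically to $\operatorname{Re}z>0$, with
$$|F(z)|^2\le2M_{\rm tot}\,|x|\,\sup_{\lambda\ge\lambda_1}\lambda e^{-2\lambda\operatorname{Re}z}.\tag{2}$$

**Lemma 2.** *Over traps of cost at most $1$, $\sup\mathbb E_x\zeta=1/(2A)$ and $\inf\lambda_1=1/\kappa$.*

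*Proof.* Since $h'(v)=-\log(1-v)$, convexity gives $I+h(v)\ge yv+\theta(y)$ for $y\in[0,a]$, with equality at $v=1-e^{-y}$. Thus along each edge
$$dJ\ge y\,d\ell+\theta(y)\,dM,\tag{3}$$
where $y$ may depend on the point.

Call a nonnegative function $u$, smooth along each edge, *additive* if it vanishes at the non-root leaves and, at each interior node, its value on the parent edge is the sum of its values on the child edges. A concave function $\Phi$ with $\Phi(0)=0$ is subadditive. Induction from the leaves therefore gives, for additive $u$,
$$\Phi(u(\rho))\le\sum_e\int_e d\Phi(u),\tag{4}$$
with edges traversed towards the root.

*The mean.* Let $u(w)$ be the mass beyond $w$. Then $\mathbb E_x\zeta=2\int_{[\rho,x]}u\,d\ell$. Put $\beta=a/M_{\rm tot}$. Apply (3) with $y=\beta u$, and (4) with $\Phi(u)=\int_0^u\theta(\beta s)\,ds$. We obtain
$$J\ge\beta\int u\,d\ell+\int\theta(\beta u)\,dM\ge\frac\beta2\,\mathbb E_x\zeta+\frac A\beta\ge\sqrt{2A\,\mathbb E_x\zeta}.$$

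For sharpness, take a path of total mass $a$ with $d\ell/dM=1-e^{-u}$, and start at its tip. Since $\int_0^au(1-e^{-u})\,du=A$, this gives $J=\mathbb E_x\zeta=2A$. Approximate $1-e^{-u}$ uniformly by positive step functions and rescale.

*The eigenvalue.* By scaling, it suffices to show that the infimum of $J$ over traps with $\lambda_1=1/2$ is $K$. Let $f$ be the positive principal eigenfunction, and put $u=f'/f$, differentiating away from the root. Then $u$ is additive and tends to $\infty$ at $\rho$. Towards the root it satisfies the Riccati equation
$$du=dM+u^2\,d\ell.$$
Let $y(u)\in[0,a)$ solve $y=u^2\theta(y)$. This function is increasing, so $\Phi(u)=\int_0^u\theta(y(s))\,ds$ is concave. By (3), $d\Phi(u)=\theta\,dM+y\,d\ell\le dJ$. Hence $J\ge\Phi(\infty)$ by (4). Substituting $u=\sqrt{y/\theta}$ gives
$$\theta\,du=\sqrt{\theta/y}\,dy-d\sqrt{y\theta},$$
so $\Phi(\infty)=K$.

For sharpness, take a step function $v:[0,\infty)\to(0,1]$ with finitely many steps. Build a path from its tip by setting $dM=du/(1+vu^2)$ and $d\ell=v\,dM$ for $0\le u<\infty$. This is a trap whose Riccati solution blows up exactly at the root, so $\lambda_1=1/2$. Its cost is
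$$\int_0^\infty\frac{I+h(v)}{1+vu^2}\,du .$$
For $v(u)=1-e^{-y(u)}$ the integrand equals $\theta(y(u))$. Approximating this function uniformly by step functions, we get costs tending to $K$, by dominated convergence. ∎

**Lemma 3.** *The function $D$ has the properties stated in Theorem 1(c). The suprema of $\mathbb P_x(\zeta>t)$ and $\mathbb E_x\zeta$ are unchanged if we require that $J<1$, that all lengths and masses are rational, and that $x$ is a node.*

*Proof.* Starting at the maximum of $\varphi_1$ gives $F(t)\ge e^{-\lambda_1t}$. So $D(t)\ge e^{-t/\kappa}$ by Lemma 2.

If $J\le1$, then (3) with $y=0$ and $y=a$ gives $M_{\rm tot}\le1/I$ and $|x|\le1/a$. Also $K\le2\sqrt{aI}$. For $t\ge\kappa/2$, (2) now yields
$$F(t)^2\le\frac{2}{aI\kappa}e^{-2t/\kappa}\le4e^{-2t/\kappa}.$$
For $t<\kappa/2$ the bound $F(t)\le 2e^{-t/\kappa}$ is trivial.

By (2), these functions $F$ form a locally bounded analytic family. They are therefore locally equicontinuous, and $D$ is continuous. Given $t$, Montel's theorem gives an analytic limit $F_\infty\le D$ with $F_\infty(t)=D(t)>0$. This limit is nonincreasing and tends to $0$, so by analyticity it is strictly decreasing. Hence $D(s)\ge F_\infty(s)>D(t)$ for $s<t$.

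For the last assertion, make $x$ a node by subdivision. By Kac's moment formula, the moments of $\zeta$ are polynomials in the lengths and masses. They determine its law, since $\zeta$ has an exponential tail. So $F(t)$ and $\mathbb E_x\zeta$ are continuous in these parameters, as is $J$. Shrink the trap slightly and perturb it. ∎

## 3. Discrete trees

A *planted tree* of size $k$ is a tree $T$ on $\{\rho\}\cup\{1,\dots,k\}$ in which the root $\rho$ is a leaf. The *weight* of a family $\mathcal F$ of such trees is
$$\omega(\mathcal F)=|\mathcal F|\,(ce^{-c})^k/k!.$$

For a positive integer $R$, an *$R$-skeleton* of $T$ is a subtree containing the root edge, such that every vertex of $T$ is within distance $R$ of it. It comes with a partition of its edges into *segments*: paths of length at most $R$, directed away from $\rho$, whose interior vertices have degree two in the subtree.

Assign each non-root skeleton vertex to the segment containing its parent edge. Assign each vertex outside the skeleton to the same segment as its nearest skeleton vertex. The *trap of the skeleton* has the segments as its edges, with $\ell_e$ the length of $e$ and $M_e$ the number of vertices assigned to $e$.

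**Lemma 4.**

1. *Every planted tree of size $k$ has an $R$-skeleton with at most $3k/R+1$ segments.*
2. *The trees having an $R$-skeleton with a given trap $\mathcal T$ have weight at most $e^{-J(\mathcal T)}$.*
3. *Fix a rational trap $\mathcal T$ with all $\ell_e\le\varepsilon$. Let $s\to\infty$ through multiples of a common denominator of its parameters. The trees having an $\lceil\varepsilon s\rceil$-skeleton with trap $s\mathcal T$ have weight $e^{-sJ(\mathcal T)+o(s)}$.*

*Proof.* (1) Start with the root edge. While some vertex is at distance more than $R$, add the path to it. This happens at most $k/R$ times. Cutting at branch points gives at most $2k/R+1$ paths. At most $k/R$ further cuts make all lengths at most $R$.

(2) There are $\ell M^{M-\ell-1}$ forests on $M$ labelled vertices with $\ell$ specified roots. If we ignore the distance condition, the number of trees with a skeleton identified with $\mathcal T$ is therefore
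$$k!\prod_eN(\ell_e,M_e),\qquad N(\ell,M)=\frac{\ell M^{M-\ell-1}}{(M-\ell)!}.$$
Stirling's bounds give
$$\frac{e^{-M(I+h(\ell/M))}}{eM^{3/2}}\le(ce^{-c})^MN(\ell,M)\le e^{-M(I+h(\ell/M))}.$$
This proves (2).

(3) In the count above, each tree appears at most $k^{O(1)}$ times, because a skeleton is determined by the positions of its boundedly many nodes. It remains to show that most forests satisfy the distance condition.

Let $v=\ell/M$, which is fixed for each edge. The case $v=1$ is trivial. Otherwise, the shape of the uniform forest is that of $\ell$ independent Poisson$(1-v)$ Galton–Watson trees, conditioned to have $M$ vertices in total. By the Otter–Dwass formula, the conditioning event has probability
$$v\,\mathbb P(\operatorname{Poisson}(M-\ell)=M-\ell)\ge v/(e\sqrt M).$$
The unconditioned probability of height above $R$ is at most $\ell(1-v)^R$, which is exponentially small in $s$. ∎

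**Lemma 5.** *Let $T$ have size $k$ and an $R$-skeleton with trap $\mathcal T$. Add $b$ loops to $T$, each contributing one to a degree. Let $\tau$ be the hitting time of $\rho$ by random walk from a vertex $x$, in discrete time or in rate-one continuous time. Let $\zeta$ be the lifetime in $\mathcal T$ from the skeleton vertex nearest to $x$. There is a coupling with*
$$\mathbb E|\tau-\zeta|\le5k\sqrt{kR}+2(b+1)k.$$

*Proof.* Run Brownian motion from $x$ on $T$, with unit edge lengths. Its local times on the skeleton are those that define $\zeta$. Its trace on the vertices realizes the continuous-time hitting time as $\sum_w\deg(w)L_w$, where degrees include loops.

Kac's formula, $\mathbb E_xL_wL_{w'}=(|x\wedge w|+|x\wedge w'|)\,|w\wedge w'|$, gives
$$\mathbb E_x(L_w-L_{w'})^2\le2k\operatorname{dist}(w,w').$$
The loops contribute at most $bk$ to the mean of $\sum_w\deg(w)L_w$. The rest of the sum equals $\sum_{w\ne\rho}(L_w+L_{\operatorname{parent}(w)})$. Both $w$ and its parent are within distance $3R$ of every point of the segment to which $w$ is assigned. Replacing both local times by the average of $L$ over that segment produces $\zeta$, with $L^1$ error at most $2k\sqrt{6kR}$.

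Finally, the continuous hitting time is a sum of independent mean-one exponentials, one for each discrete step. So the two hitting times differ in $L^1$ by at most $\sqrt{\mathbb E\tau}\le\sqrt{(2k+b)k}\le(b+2)k$. ∎

## 4. Estimates for the random graph

Put $\eta=\Lambda^{-1/10}$.

**Lemma 6.** *There are constants $\delta,C>0$ such that, for each fixed $\varepsilon>0$, the following hold whp.*

1. *The maximum degree is at most $\Lambda$, and every set $U$ with $|U|\le\delta n$ spans at most $2|U|$ edges.*
2. *No connected set $U$ with $C\Lambda\le|U|\le\delta n$ has a subset $U'$ with $|U'|\ge(1-\delta)|U|$ that sends at most $\delta|U|$ edges outside $U$.*
3. *Every connected set $U$ with $|U|\le\delta n$ and $1\le|\partial U|\le5\eta|U|$ induces a tree with at most $C\Lambda$ vertices. Together with any one boundary edge, it forms a planted tree that has an $\lceil\varepsilon\Lambda\rceil$-skeleton of cost at most $(1+\varepsilon)\Lambda$.*

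*Proof.* In $\mathcal G(n,m)$, write $p=m/\binom n2$. Consider $r+s$ pairs, all meeting a given $k$-set. In both models, the probability that the first $r$ are edges and the other $s$ are not is at most
$$(pe^{2k/n})^re^{-ps}.\tag{5}$$
For $\mathcal G(n,m)$, this follows from the bound $p^r\big(1-s/\binom n2\big)^{m-r}$.

(1) The degree bound is standard. The second statement fails with probability at most
$$\sum_{k\le\delta n}\binom nk\binom{\binom k2}{2k}p^{2k}\le\sum_{1\le k\le\delta n}(Ck/n)^k=o(1).$$

(2) Choose $U$, a spanning tree of it, $U'$, and the edges from $U'$ to the outside of $U$. By (5), the expected number of such sets $U$ of any given size $k\le\delta n$ is at most
$$\binom nkk^{k-2}\binom{k}{\le\delta k}\sum_{b\le\delta k}\frac{(kn)^b}{b!}(pe^{2\delta})^{k-1+b}e^{-p((1-\delta)^2kn-\delta k)}\le Cne^{-Ik/2}.\tag{6}$$
The last inequality holds for small $\delta$ and large $n$. Indeed, the main factors give $Cn(ce^{1-c})^k=Cne^{-Ik}$, and the others contribute $\exp\big((O(\delta\log(1/\delta))+o(1))k\big)$. Now sum over $k\ge C\Lambda$.

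(3) The size bound follows from (2) with $U'=U$. Requiring an extra edge inside $U$ multiplies (6) by $O(k^2/n)$. Since $k\ge1/(5\eta)\to\infty$, whp all these sets induce trees.

Let $\mathcal F$ be a family of planted trees of size $k\le C\Lambda$, closed under relabelling. Count the sets $U$ as in (3), with a chosen boundary edge, that give a member of $\mathcal F$. By (5), the expected number is at most
$$\binom nk|\mathcal F|\,n\sum_{b\le5\eta k}\frac{(kn)^b}{b!}(pe^{2k/n})^{k+b}e^{-p(k(n-k)-1-b)}\le n^{1+o(1)}\omega(\mathcal F),$$
uniformly in $\mathcal F$. There are only $n^{o(1)}$ integer traps with at most $3C/\varepsilon+1$ edges and mass at most $C\Lambda$. By Lemma 4(2), whp none of them with cost above $(1+\varepsilon)\Lambda$ occurs. Lemma 4(1) finishes the proof. ∎

**Lemma 7.**

1. *For each $\varepsilon>0$ there is $\varepsilon'>0$ such that whp every $S\subseteq\mathcal C$ with $|\partial S|\le\varepsilon'n$ has $\min(|S|,|\mathcal C\setminus S|)\le\varepsilon n$.*
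2. *There is $\delta_0>0$ such that whp every two-colouring of the vertices of $\mathcal C$ has at least $\delta_0n$ monochromatic edges.*

*Proof.* Both facts are known, and we include short derivations.

(1) By [BKW, Theorem 4.2], for some $\alpha=\alpha(c)>0$, whp $\mathcal C$ has a subgraph $B$ with the following properties:

- Each cut of $B$ has at least $\alpha$ times as many edges as its smaller side has vertices.
- For each $j$, at most $|E(G)|e^{-\alpha j}$ components of $\mathcal C\setminus B$ have size at least $j$.
- Each vertex of $B$ is adjacent to at most $1/\alpha$ of these components.

This is stated there for $\mathcal G(n,m)$, and follows for $\mathcal G(n,p)$ by conditioning on the number of edges.

Replacing $S$ by its complement if necessary, we have $|S\cap B|\le\varepsilon'n/\alpha$. A component of $\mathcal C\setminus B$ that meets $S$ is adjacent to $S\cap B$ or is incident with an edge of $\partial S$. So there are at most $(1+\alpha^{-2})\varepsilon'n$ such components. The exponential tail gives $|S|\le\varepsilon n$ when $\varepsilon'$ is small.

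(2) Couple $G$ so that whp it contains independent copies of $\mathcal G(n,c_1/n)$ and $\mathcal G(n,c_2/n)$, where $c_1>1$, $c_2>0$ and $c_1+c_2<c$. The giant of the first copy lies in $\mathcal C$ whp. At most $2\binom n{\le\delta_0n}$ colourings of it have at most $\delta_0n$ monochromatic edges in a fixed spanning tree.

Each such colouring has $\Omega(n^2)$ monochromatic pairs. So the second copy gives it $\Omega(n)$ monochromatic edges, except with probability $e^{-\Omega(n)}$. These constants do not depend on $\delta_0$, and a union bound applies for small $\delta_0$. ∎

## 5. Upper bounds

All statements in this section hold whp.

### 5.1 Islands

Choose $W\subseteq\mathcal C$ to minimize $|\partial W|-\eta\operatorname{vol}W$, subject to $|W|\le\frac34|\mathcal C|$. Call the components of $G[W]$ *islands*. Put $O=\mathcal C\setminus W$ and $\nu=\pi(\cdot\mid O)$.

Each island $U$ has $|\partial U|\le\eta\operatorname{vol}U$, since otherwise removing it would lower the minimum. So $|\partial W|=o(n)$, and $|W|=o(n)$ by Lemma 7(1). Lemma 6(1) gives $\operatorname{vol}U\le4|U|+\eta\operatorname{vol}U$, whence $\operatorname{vol}U\le5|U|$. Thus $\pi(W)=o(1)$, and Lemma 6(3) applies to every island.

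Let $S\subseteq O$ with $|S|\le|O|/2$. Comparing $W$ with $W\cup S$ gives $e(S,O\setminus S)\ge\eta\operatorname{vol}S$. Hence the walk on $O$ that stays put instead of entering $W$ has conductance at least $\eta$. Cheeger's inequality gives
$$\sum_{v\in O}\deg(v)\,(f(v)-\nu f)^2\le2\eta^{-2}\sum_{uv\in E(G[O])}(f(u)-f(v))^2.\tag{7}$$
In particular, effective resistances satisfy
$$R_{\rm eff}(u,v)\le4\eta^{-2}\qquad(u,v\in O).\tag{8}$$

**Lemma 8.** *For each fixed $t>0$,*
$$\max_x\mathbb E_x\tau_O\le\Big(\frac1{2A}+o(1)\Big)\Lambda^2,\qquad\max_x\mathbb P_x(\tau_O>t\Lambda^2)\le D(t)+o(1).$$

*Proof.* Let $x$ lie in an island. Keep one boundary edge and replace the other $o(\Lambda)$ boundary edges by loops. The resulting exit time $\tau$ stochastically dominates $\tau_O$. By Lemmas 5 and 6(3), there is a coupling with
$$\mathbb E\,|\tau/\Lambda^2-(1+\varepsilon)^2\zeta|\le C\sqrt\varepsilon+o(1),$$
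where $\zeta$ is a lifetime in a trap of cost at most $1$. Apply Lemma 2 for the mean, and Markov's inequality and the continuity of $D$ for the tail. Then let $\varepsilon\to0$. ∎

### 5.2 Mixing from outside the islands

**Lemma 9.** *From every vertex of $O$ there is a stopping rule with final law $\nu$ and mean at most $C\Lambda^{7/5}$.*

*Proof.* Let $Y$ be the walk watched on $O$, made lazy by fair coin tosses that take no time. Its kernel $Q$ is reversible with respect to $\nu$ and has nonnegative spectrum. By (7), its gap is at least $\eta^2/4$. So for $N=\lceil8\eta^{-2}\Lambda\rceil$ and all $u,v\in O$,
$$Q^N(u,v)\ge\nu(v)/2,\qquad\sum_{j<N}Q^j(v,v)\le N\nu(v)+4\eta^{-2}\le C\eta^{-2}.\tag{9}$$

Let $r(v)$ be the expected time for $X$ to return to $O$ from $v\in O$. Reversing excursions gives
$$r(v)=1+\frac1{\deg v}\sum_{w\in W}\deg(w)\,\mathbb P_w(X_{\tau_O}=v).$$
Let $S=\{Y_0,\dots,Y_{N-1}\}$, and let $U'$ be the union of the islands adjacent to $S$. The set $U=S\cup U'$ is connected, and $|U|\le N+CN\Lambda^2\le\delta n$. Also $|\partial U'|\le5\eta|U'|$. So Lemma 6(2) forces $|U|\le\max(C\Lambda,N/\delta)$. For every trajectory we therefore have
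$$\sum_{v\in S}r(v)\le|S|+\operatorname{vol}U'\le CN.$$

By (9), the expected number of visits of $Y$ to $v$ before step $N$ is at most $C\eta^{-2}\,\mathbb P(v\in S)$. So $N$ steps of $Y$ take expected time at most
$$C\eta^{-2}\,\mathbb E\sum_{v\in S}r(v)\le C\eta^{-2}N\le C\Lambda^{7/5}.$$

After these $N$ steps, stop with probability $\nu(Y_N)/(2Q^N(Y_0,Y_N))$, and otherwise repeat. Each round stops with probability $1/2$, and the law on stopping is $\nu$. ∎

**Lemma 10.** *Let $s=\lceil\Lambda\rceil$. Then $\|P^sf\|_{L^2(\pi)}=o(1)$, uniformly over functions $f$ with $|f|\le1$ and $\pi f=0$.*

*Proof.* Write
$$\mathcal E_\pm(\phi)=\langle\phi,(\mathrm{Id}\pm P)\phi\rangle_\pi=\frac1{\operatorname{vol}\mathcal C}\sum_{uv\in E(\mathcal C)}(\phi(u)\pm\phi(v))^2.$$
For $|\phi|\le1$, (7) gives
$$\operatorname{Var}_\pi\phi\le2\eta^{-2}\mathcal E_-(\phi)+4\pi(W).\tag{10}$$

Split $P^sf=\phi+\psi$, where $\phi=P^s(f+Pf)/2$ and $\psi=P^s(f-Pf)/2$. Both are bounded by $1$ and have mean zero. By the spectral theorem, $\mathcal E_-(\phi)$ and $\mathcal E_+(\psi)$ are at most $\max_{|z|\le1}z^{2s}(1-z^2)\le1/s$. Also $\mathcal E_-(|\psi|)\le\mathcal E_+(\psi)$. So (10) gives $\|\phi\|_2=o(1)$ and $\operatorname{Var}_\pi|\psi|=o(1)$.

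It remains to show that $\beta=\pi(|\psi|)$ is $o(1)$. Colour the vertices according to whether $\psi\ge0$. On a monochromatic edge $uv$,
$$2\beta\le|\psi(u)+\psi(v)|+\big||\psi(u)|-\beta\big|+\big||\psi(v)|-\beta\big|.$$
Square and sum over these edges. Lemma 7(2) gives
$$4\beta^2\delta_0n\le3\operatorname{vol}\mathcal C\,\big(\mathcal E_+(\psi)+\operatorname{Var}_\pi|\psi|\big)=o(n).\qquad∎$$

### 5.3 The upper bound in (c)

Starr's maximal inequality [S] (see also [BHP]) states that $\|\sup_{j\ge0}|P^{2j}\phi|\|_2\le2\|\phi\|_2$ for reversible $P$. Let $f=\mathbf 1_B-\pi(B)$ for a set $B\subseteq\mathcal C$, and let $f^*=\sup_{j\ge s}|P^jf|$, with $s=\lceil\Lambda\rceil$. Applying the inequality to $P^sf$ and $P^{s+1}f$, Lemma 10 gives $\|f^*\|_2=o(1)$. Since $\nu\le2\pi$, also $\nu f^*=o(1)$.

Let $\sigma$ be the rule that waits until $\tau_O$ and then applies Lemma 9. The strong Markov property and Markov's inequality give, for every $j$,
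$$|P^jf(x)|\le\mathbb P_x(\sigma>j-s)+\nu f^*\le\mathbb P_x(\tau_O>j-2\Lambda^{3/2})+o(1).$$
This is uniform in $x$ and $B$. By Lemma 8 and the continuity of $D$,
$$d(\lfloor t\Lambda^2\rfloor)\le D(t)+o(1).\tag{11}$$

### 5.4 The upper bound in (a)

Put $g(x,y)=\mathbb E_\pi\tau_y-\mathbb E_x\tau_y$. This is the kernel, with respect to $\pi$, of the inverse of $\mathrm{Id}-P$ on mean-zero functions [AF, Chapters 2–3]. So $g$ is symmetric and positive semidefinite, and $\sum_x\pi(x)g(x,y)=0$.

Lovász and Winkler [LW] proved that the optimal stopping rule from a law $\xi$ to $\pi$ has mean $\max_y(\mathbb E_\xi\tau_y-\mathbb E_\pi\tau_y)$. Therefore
$$\mathcal H=\max_{x,y}\big(-g(x,y)\big).\tag{12}$$

Started from $x$, the rule $\sigma$ has mean at most $t_x:=\mathbb E_x\tau_O+C\Lambda^{7/5}$. Hence $\mathbb E_x\tau_y\le t_x+\mathbb E_\nu\tau_y$. Extending $g$ bilinearly to measures, this says
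$$-g(x,y)\le t_x-g(\nu,y).$$
Apply the same inequality to the pair $(y,z)$ and average over $z\sim\nu$. This gives $-g(\nu,y)\le t_y-g(\nu,\nu)\le t_y$. Thus
$$-g(x,y)\le t_x+t_y.$$
By (12) and Lemma 8, $\mathcal H\le(1/A+o(1))\Lambda^2$.

We record one more consequence. Since $g$ has mean zero and $\pi(W)=o(1)$,
$$\sum_{x,y}\pi(x)\pi(y)\,|g(x,y)|\le4\sum_x\pi(x)t_x=o(\Lambda^2).\tag{13}$$

## 6. Lower bounds

### 6.1 Planting trees

Fix a rational trap $\mathcal T$ of cost $J<1$, a starting node, and $\varepsilon>0$. Subdivide edges into equal parts so that all lengths are at most $\varepsilon$. Choose $s\sim\Lambda$ as in Lemma 4(3), and let $\mathcal F$ be the family given there. Its trees have size $k\le s/I$, and $\omega(\mathcal F)=n^{-J+o(1)}$. By Lemma 5, each of them has a vertex from which the hitting time $\tau$ of the root satisfies
$$\mathbb E\,|\tau/\Lambda^2-\zeta|\le C\sqrt\varepsilon+o(1).\tag{14}$$

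For fixed $r$, define a graph $G_r$ as follows. Choose $r$ disjoint $k$-sets uniformly. On the remaining vertices sample $G'$ from $\mathcal G(n-rk,p)$ or $\mathcal G(n-rk,m-rk)$, according to the model. On each $k$-set place a uniform member of $\mathcal F$. Identify the roots of these trees with independent uniform vertices $z_1,\dots,z_r$ of $G'$.

**Lemma 11.** *The total variation distance between the laws of $G_r$ and $G$ tends to $0$.*

*Proof.* A *copy* is a $k$-set with exactly one boundary edge which, together with that edge, forms a member of $\mathcal F$. Let $Z_r$ count the ordered $r$-tuples of pairwise disjoint, nonadjacent copies in $G$. The law of $G_r$ has density $Z_r/\mathbb EZ_r$ with respect to the law of $G$.

A given configuration of $r$ copies prescribes $rk$ edges and $rkn-O(\Lambda^2)$ non-edges. In both models its probability is $(1+o(1))(pe^{-np})^{rk}$. Hence
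$$\mathbb EZ_r\sim z^r,\qquad z=n|\mathcal F|\,(npe^{-np})^k/k!=n^{1-J+o(1)}.$$

If two distinct copies intersect, each contains the boundary edge of the other. If they are disjoint and adjacent, they share their boundary edge. In both cases their union is a component with at most $2k$ vertices. A copy is determined by an oriented bridge, so each copy meets or is adjacent to at most $4k$ copies. Consequently
$$Z_1^2\le Z_2+4kZ_1,\qquad(Z_1-4kr)_+^r\le Z_r\le Z_1^r.$$
By Chebyshev's inequality, $Z_1/z\to1$ in probability, and so $Z_r/\mathbb EZ_r\to1$ in probability. These ratios are nonnegative with mean one, so they converge in $L^1$. ∎

Let $\mathcal C'$ be the giant of $G'$. Whp the giant of $G_r$ consists of $\mathcal C'$ and the trees attached to it. Given $G'$, each $z_i$ lies in $\mathcal C'$ independently, with probability $1-\mu/c+o(1)$ whp. So the probability that at least two trees are attached to $\mathcal C'$ tends to $1$ as $n\to\infty$ and then $r\to\infty$.

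### 6.2 The lower bound in (c)

By Lemma 11, whp $\mathcal C$ contains a copy $S$. For $x\in S$,
$$d(j)\ge\mathbb P_x(\tau_{S^c}>j)-\pi(S),$$
and $\pi(S)=o(1)$. Apply (14), let $\varepsilon\to0$, and take the supremum over traps using Lemma 3. This gives $d(\lfloor t\Lambda^2\rfloor)\ge D(t)-o(1)$ whp. Together with (11), it proves (c).

### 6.3 The lower bound in (a)

Work in $G_r$, and mark quantities of $\mathcal C'$ with primes. Section 5 applies to $G'$. The uniform law on $\mathcal C'$ is at most $C\pi'$. So by (8) and (13), whp all pairs $z_i,z_j\in\mathcal C'$ with $i\neq j$ satisfy
$$R_{\rm eff}(z_i,z_j)=O(\eta^{-2}),\qquad g'(z_i,z_j)=o(\Lambda^2).\tag{15}$$

Suppose at least two roots lie in $\mathcal C'$, and label them $z_1,z_2$. Let $x_1,x_2$ be the vertices in their trees given by (14). A walk from $x_i$ leaves its tree through $z_i$. Using this twice, together with the symmetry of $g$, gives
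$$-g(x_1,x_2)=\mathbb E_{x_1}\tau_{z_1}+\mathbb E_{x_2}\tau_{z_2}-g(z_1,z_2).\tag{16}$$

We now compare $g(z_1,z_2)$ with $g'(z_1,z_2)$. Let $\Gamma(u,v)$ be the expected number of visits to $v$ before $\tau_{z_2}$, starting from $u$, divided by $\deg v$. Then $\Gamma$ is symmetric, and $\mathbb E_u\tau_{z_2}=\sum_v\Gamma(u,v)\deg v$. Attaching pendant trees does not change $\Gamma$ on $\mathcal C'\times\mathcal C'$.

Write $\deg=\deg'+\xi$. Here $\xi\ge0$ has total mass at most $2kr$, and is supported on the attached trees, including their roots. If $u\in\mathcal C'$ and $v$ is in the tree at $z_i$, then
$$\Gamma(u,v)=\Gamma(u,z_i)\le R_{\rm eff}(z_i,z_2)=O(\eta^{-2}).$$
If both $u$ and $v$ are in attached trees, then $\Gamma(u,v)\le k+O(\eta^{-2})$. It follows that $\mathbb E_{z_1}\tau_{z_2}\ge\mathbb E'_{z_1}\tau_{z_2}$, and that
$$\mathbb E_\pi\tau_{z_2}=\frac1{\operatorname{vol}\mathcal C}\sum_{u,v}\deg(u)\deg(v)\Gamma(u,v)\le\mathbb E'_{\pi'}\tau_{z_2}+O(kr\eta^{-2}).$$
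Hence $g(z_1,z_2)\le g'(z_1,z_2)+o(\Lambda^2)\le o(\Lambda^2)$, by (15).

Now (12), (14) and (16) give
$$\mathcal H/\Lambda^2\ge2\,\mathbb E\zeta-C\sqrt\varepsilon-o(1).$$
By Lemma 11, letting $r\to\infty$ after $n\to\infty$, this holds whp in $G$. Lemmas 2 and 3 allow $\mathbb E\zeta$ to be arbitrarily close to $1/(2A)$. This proves (a).

## 7. The relaxation time and $L^q$ mixing

**Proof of (b).** Every eigenvalue $\chi\ne1$ of $P$ satisfies $|\chi|^j\le2d(j)$. By (c), for each fixed $t$, whp
$$2d(\lfloor t\Lambda^2\rfloor)\le5e^{-t/\kappa}.\tag{17}$$
Taking $t$ large gives $t_{\rm rel}\le(\kappa+o(1))\Lambda^2$.

For the converse, fix $t\ge1$. By Section 6, whp $\mathcal C$ contains a pendant tree $S$ of size $k\le C\Lambda$ in which the continuous-time walk, from a suitable vertex, survives until time $t\Lambda^2$ with probability at least $\frac12e^{-t/\kappa}$. Here $C$ does not depend on $t$.

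Let $\lambda_S$ be the smallest eigenvalue of $\mathrm{Id}-P$ restricted to $S$. The Cauchy–Schwarz argument for (2) applies to this killed walk, and gives
$$\tfrac14e^{-2t/\kappa}\le2k^2\sup_{\lambda\ge\lambda_S}\lambda e^{-2\lambda t\Lambda^2}\le Ce^{-(2t-1)\lambda_S\Lambda^2}.$$
Taking $t$ large, we conclude that whp there is a pendant tree with
$$|S|\le C\Lambda,\qquad\lambda_S\le\frac{1+o(1)}{\kappa\Lambda^2}.\tag{18}$$
Use its principal eigenfunction, extended by zero, as a test function. This gives $1/t_{\rm rel}\le\lambda_S/(1-\pi(S))$, which proves (b).

**Proof of (d).** We have $d_q(j)\le(\min\pi)^{-(1-1/q)}\,2d(j)$, and $2d$ is submultiplicative. So (17) gives
$$d_q(j)\le(Cn)^{1-1/q}\,(5e^{-t/\kappa})^{\lfloor j/(t\Lambda^2)\rfloor}.$$
Taking $t$ large gives the upper bound in (d).

For the lower bound, take $S$ from (18), and start at a maximum $x$ of its principal eigenfunction. Then $P^j(x,S)\ge(1-\lambda_S)^j$. Hölder's inequality gives
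$$d_q(j)+1\ge(1-\lambda_S)^j\,\pi(S)^{-(1-1/q)}.$$
Since $\pi(S)=n^{-1+o(1)}$, the right side tends to infinity whenever $j/\Lambda^3$ stays below a constant smaller than $(1-1/q)\kappa$. This completes the proof of Theorem 1. ∎
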